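\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Jaeger's Higman-Sims state model by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jaeger \cite{Jaeger:spin} showed that a value of the Kauffman polynomial can
be computed by a state model on the Higman-Sims graph. We give a short proof
in which the star-triangle equation follows from a dimension count, with no
use of symmetry or of regularity on triples of vertices.
\end{abstract}

\section{Introduction}

A link invariant may be specified by local linear relations, or it may be
computed as a sum over states. Jaeger's theorem identifies a value of the
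Kauffman polynomial, which is defined in the first way, with a sum of the
second kind. We begin with the two definitions.

At a crossing of a link projection $D$, turn the overpass counterclockwise
until it lies on the underpass, and call the two quadrants that it sweeps
\emph{leading}. Let $D_0$ be the smoothing that merges the leading quadrants,
let $D_\infty$ be the other smoothing, and let $\bar D$ be $D$ with the
crossing switched. The Kauffman polynomial $K$, with parameters $Q$ and $d$,
obeys these rules:
\begin{enumerate}
\item $K(D)-K(\bar D)=(Q-Q^{-1})\bigl(K(D_0)-K(D_\infty)\bigr)$.
\item A curl contributes a factor $Q^{1-d}$ if its loop fills a leading
quadrant, and $Q^{d-1}$ if not.
\item $K$ is unchanged by the second and third Reidemeister moves.
\item A circle with nothing inside contributes a factor
$1+(Q^{d-1}-Q^{1-d})/(Q-Q^{-1})$, and $K(\emptyset)=1$.
\end{enumerate}
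Exactly one function on projections in the plane obeys them
\cite{Kauffman:regular}. We always take $d=-4$, so that the value of a circle
is
\[
x=-(Q^4+Q^2+Q^{-2}+Q^{-4}).
\]

A checkerboard model \cite{Jones:pacific} consists of a set $S$ with $n\ge1$
elements and two symmetric matrices $W_+$ and $W_-$ indexed by $S$. Take a
projection on the oriented sphere and color its regions alternately black and
white. A crossing is \emph{positive} if its leading quadrants are white, and
\emph{negative} otherwise. A \emph{state} labels each black region by an
element of $S$. Its weight is the product of one factor $W_\pm(a,b)$ for each
crossing, where $\pm$ is the sign of the crossing and $a,b$ are the labels of
its black quadrants. If $Z$ is the sum of the weights of all states and $\chi$
is the sum of the Euler characteristics of the black regions, the normalized
state sum is $Z'=x^{-\chi}Z$.

A graph $J$ with vertex set $S$ gives such a model if we put
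\begin{equation}\label{eweights}
W_\pm(a,b)=\begin{cases}
Q^{\pm5}&\text{if $a=b$,}\\
Q^{\pm1}&\text{if $a$ and $b$ are adjacent,}\\
-Q^{\mp1}&\text{otherwise.}
\end{cases}
\end{equation}
The Higman-Sims graph \cite{HS:group} has $100$ vertices, each of degree $22$.
It has no triangles, and any two distinct non-adjacent vertices have $6$
common neighbors. We need to know nothing else about it.

\begin{theorem}[Jaeger]\label{tjaeger}
Let $J$ be the Higman-Sims graph and let $Q=\tau=(1+\sqrt5)/2$. For every link
projection and either coloring, $Z'$ is the value of the Kauffman polynomial
at $Q=\tau$ and $d=-4$. In particular it is a regular isotopy invariant.
\end{theorem}

The difficulty is the third Reidemeister move, which is an equation for each
triple of vertices of $J$. Jaeger \cite{Jaeger:spin} obtained the theorem from
a classification of models in terms of formally self-dual strongly regular
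graphs whose subconstituents are also strongly regular \cite{CGS:sub}; de la
Harpe \cite{delaHarpe} gives an exposition. The condition on subconstituents,
also called 3-point regularity, is central to the later treatments by Jaeger
\cite{Jaeger:triply}, Chan \cite[\S5.4]{Chan}, and Edge \cite{Edge}. Kuperberg
\cite{Kuperberg:jaeger}, whose normalization we follow, showed that the model
obeys the relations of the $B_2$ spider. His argument uses the 3-point
transitivity of the graph, the consistency of those relations, and a reduction
of webs with at most seven black regions.

Here we avoid examining triples. The third move says that certain vectors
$Y_{bc}$, indexed by \emph{pairs} of vertices, are eigenvectors of $W_\pm$.
This is obvious if $b=c$, and for adjacent $b$ and $c$ it follows from a
two-term identity. The $22$ neighbors of a vertex then supply a basis of a
$22$-dimensional eigenspace, and orthogonality puts the remaining vectors in
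the remaining eigenspace. A separate sum of squares recovers Kuperberg's
statement about the spider.

The vectors $Y_{bc}$, their role as eigenvectors, and their orthogonality are
standard in the theory begun by Nomura \cite{Nomura,JMN,CG}. The sum of squares
is the usual argument for a vanishing Krein parameter, which goes back to
Cameron, Goethals, and Seidel \cite{CGS:krein}. Our contribution is the proof
of Lemma~\ref{lcount}, which we have not seen elsewhere.

\section{Tangles, webs, and local sums}

This section translates pictures into matrices, following Jones
\cite{Jones:pacific} for links and Kuperberg \cite{Kuperberg:jaeger} for webs.
We write $I$ for the identity matrix and $N$ for the all-ones matrix, and we
assume that $n=x^2$.

Let $T$ be the part of a colored projection inside a disk, and suppose that
the boundary circle has $m$ black arcs. (If the whole circle is black, then
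$m=0$.) Label the black components of the boundary. The \emph{local sum} of
$T$ is $x^{m-\chi(T)}$ times the total weight of the states of $T$ that extend
these labels. If $T'$ is the part outside the disk, then
$\chi=\chi(T)+\chi(T')-m$. So $Z'$ is a linear combination of the local sums
of $T$, with coefficients that depend only on $T'$, and any linear relation
among local sums holds for $Z'$.

For example, a crossing has local sum $W_\pm$. Its smoothings have local sum
$N$ if the black regions stay apart and $xI$ if they merge. A black disk in
the interior of $T$ contributes a summation and a factor $x^{-1}$.

\begin{lemma}\label{llocal}
Suppose that $n=x^2$ and that, for all $a,b,c\in S$ and both choices of sign,
\begin{gather}
W_+-W_-=(Q-Q^{-1})(N-xI),\label{eskein}\\
W_\pm(a,a)=Q^{\pm5},\qquad W_\pm N=xQ^{\mp5}N,\label{eone}\\
W_+(a,b)W_-(a,b)=1,\qquad W_+W_-=nI,\label{etwo}\\
\sum_{y}W_\pm(a,y)W_+(b,y)W_-(c,y)=x\,W_\mp(b,c)W_+(a,b)W_-(a,c).
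\label{ethree}
\end{gather}
Then $Z'=K$ for either coloring of any projection.
\end{lemma}

\begin{proof}
Equation~\eqref{eskein} is rule 1. The two halves of \eqref{eone} are rule 2
for a white loop and a black loop. The two halves of \eqref{etwo} are the
second Reidemeister move for a white bigon and a black bigon.

One side of a third move has a black triangle. Its three crossings join it to
outer regions labelled $a$, $b$, and $c$. Their signs are not all equal, since
equal signs would mean that the strands overlap cyclically. We may thus name
the regions so that the signs are $\pm$, $+$, and $-$. The move exchanges the
colors around each crossing. The crossing at $a$ therefore changes sign and
now joins $b$ to $c$, and likewise for the other two. This gives
\eqref{ethree}.

A circle contributes $n/x=x$ if its inside is black. If its inside is white,
it lowers $\chi$ by $1$ and again contributes $x$. The empty projection has
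value $1$ on a white sphere and $n/x^2=1$ on a black sphere. Hence, whichever
color we fix for the point at infinity, $Z'$ is a function on projections in
the plane that obeys rules 1--4. By uniqueness it is $K$.
\end{proof}

The rest of this section is not needed for Theorem~\ref{tjaeger}. A $B_2$ web
\cite{Kuperberg:spiders} is a planar graph in which two single edges and one
double edge meet at each vertex. In a checkerboard coloring of a web, the
color changes across single edges only. As in \cite{Kuperberg:jaeger}, closed
double loops are excluded. Put
\[
s=Q+Q^{-1},\qquad h=-s^2.
\]
The relations of the spider at $q=Q^2$ are as follows. A single loop has value
$x$. A monogon or triangle of single edges has value $0$. A bigon of single
edges, with the two double edges that leave it, is $h$ times one double edge.
Finally there is an exchange relation: the difference between keeping a double
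edge and erasing it does not change if the edge is first turned through a
right angle and reattached.

Let $A$ be the adjacency matrix of $J$, and define
\begin{equation}\label{ep}
P=N-xI+hA.
\end{equation}
We extend $Z'$ to colored webs by giving a double edge the weight $hA(a,b)$ if
it separates black regions labelled $a$ and $b$, and the weight $P(a,b)$ if it
runs from one to the other through white. The loop relation holds as before,
and the exchange relation is \eqref{ep}. The other relations depend on the
color of the face:
\begin{equation}\label{eweb}
\begin{array}{l|l|l}
&\text{white face}&\text{black face}\\ \hline
\text{monogon}&A(a,a)=0&PN=0\\
\text{bigon}&A(a,b)^2=A(a,b)&P^2=hxP\\
\text{triangle}&A(a,b)A(b,c)A(c,a)=0&\sum_yP(a,y)P(b,y)P(c,y)=0
\end{array}
\end{equation}

\section{The model}

It costs nothing to leave $Q$ general until the end. We will use the
identities
\begin{equation}\label{ex}
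x=-s(Q^3+Q^{-3})=-h^2-3h.
\end{equation}

\begin{theorem}\label{tmain}
Let $Q\in\C$ be nonzero, and let $J$ be a triangle-free simple graph with
$n=x^2\ge1$ vertices such that
\begin{equation}\label{ehyp}
PN=0,\qquad P^2=hxP.
\end{equation}
Then $Z'=K$ on link projections, and $Z'$ obeys all of the relations
\eqref{eweb} on webs.
\end{theorem}

Assume these hypotheses. Since $x\neq0$, also $s\neq0$. The equation $PN=0$
says that every vertex has degree $k=(x-n)/h$.

By \eqref{ehyp}, the matrices $N/n$ and $P/(hx)$ are symmetric idempotents
with product zero. So $\C^S=U_0\oplus U_1\oplus U_2$, where
\[
U_0=\im N,\qquad U_1=\im P,\qquad U_2=\ker N\cap\ker P=(U_0+U_1)^\perp.
\]
Here $\perp$ refers to the bilinear form $\langle u,v\rangle=\sum_yu(y)v(y)$.
The dimension of $U_1$ is the degree of the graph:
\begin{equation}\label{edim}
\dim U_1=\frac{\tr P}{hx}=\frac{n(1-x)}{hx}=k.
\end{equation}

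Let $\partial(a,b)$ be $0$, $1$, or $2$ according as $a$ and $b$ are equal,
adjacent, or neither. The corresponding entries of $P$ are $1-x$, $1-s^2$, and
$1$. Comparing entries with \eqref{eweights}, we find that
\begin{equation}\label{ecrossing}
W_\pm=-Q^{\pm1}xI-s^{-1}\bigl(Q^{\mp2}N+P\bigr),
\end{equation}
which is also the spider's formula for a crossing in terms of webs. Now $N$
acts on $U_0$ by $x^2$ and $P$ acts on $U_1$ by $-s^2x$, and each is zero on
the other two summands. With \eqref{ex}, this gives the second row of the
following table.
\begin{equation}\label{etable}
\begin{array}{l|ccc}
&i=0&i=1&i=2\\ \hline
W_\pm(a,b)\text{ when }\partial(a,b)=i&Q^{\pm5}&Q^{\pm1}&-Q^{\mp1}\\
\text{eigenvalue of $W_\pm$ on $U_i$}&xQ^{\mp5}&xQ^{\mp1}&-xQ^{\pm1}
\end{array}
\end{equation}
Equation~\eqref{eskein} follows from \eqref{ecrossing}, and equations
\eqref{eone} and \eqref{etwo} can be read off from the table. For the third
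move, define vectors $Y_{bc}\in\C^S$ by
\[
Y_{bc}(y)=W_+(b,y)W_-(c,y).
\]
Then \eqref{ethree} is the equation $W_\pm Y_{bc}=xW_\mp(b,c)Y_{bc}$. By the
table, it is a consequence of the next lemma.

\begin{lemma}\label{lcount}
The vector $Y_{bc}$ lies in $U_{\partial(b,c)}$.
\end{lemma}

\begin{proof}
The vector $Y_{bb}$ is the all-ones vector, which spans $U_0$.

Suppose that $b$ and $c$ are adjacent. We claim that
\[
s\,Y_{bc}(y)=Q\,P(b,y)+Q^{-1}P(c,y),
\]
so that $Y_{bc}\in\im P=U_1$. The claim is symmetric under exchanging $b$ with
$c$ and $Q$ with $Q^{-1}$. As $b$ and $c$ have no common neighbor, there are
only three cases: $y=b$; $y$ is a neighbor of $b$ other than $c$; or $y$ is
adjacent to neither. In these cases the claim reads
\[
sQ^4=s-Qx-Q^{-1}s^2,\qquad -sQ^2=s-Qs^2,\qquad s=Q+Q^{-1},
\]
and all three identities are true.

For any $b,c,e\in S$, equation~\eqref{etwo} gives
\[
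\langle Y_{eb},Y_{bc}\rangle=\sum_yW_+(e,y)W_-(c,y)=n\,\delta_{ec}.
\]
So for fixed $b$ the vectors $Y_{eb}$ are linearly independent. The $k$ of
them with $e$ adjacent to $b$ lie in $U_1$, and by \eqref{edim} they span it.
If $\partial(b,c)=2$, then $Y_{bc}$ is orthogonal to these $k$ vectors and to
$Y_{bb}$. Therefore it lies in $(U_0+U_1)^\perp=U_2$.
\end{proof}

Lemma~\ref{llocal} now shows that $Z'=K$. Among the web relations
\eqref{eweb}, all but the black triangle are hypotheses, so one more lemma
completes the proof of Theorem~\ref{tmain}.

\begin{lemma}\label{ltriangle}
For all $a,b,c\in S$, we have $\sum_yP(a,y)P(b,y)P(c,y)=0$.
\end{lemma}

\begin{proof}
The matrix $P$ is real, because $x=\pm\sqrt n$ and either $A=0$ or
$h=(x-n)/k$. It thus suffices to show that
\[
\sum_{a,b,c}\Bigl(\sum_yP(a,y)P(b,y)P(c,y)\Bigr)^2
=\sum_{y,z}\bigl((P^2)(y,z)\bigr)^3=(hx)^3\sum_{y,z}P(y,z)^3
\]
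vanishes. Since $n=x^2$ and $hk=x(1-x)$, the cubes in any row of $P$ add up to
\[
(1-x)^3+k(1+h)^3+(n-1-k)=x(1-x)(x+3h+h^2),
\]
which is zero by \eqref{ex}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tjaeger}]
If $Q=\tau$, then $s=\sqrt5$, $h=-5$, and $x=-10$. So $n=x^2$ and
$P=N+10I-5A$. The parameters of the Higman-Sims graph say that $AN=NA=22N$ and
$A^2=16I-6A+6N$. Hence $PN=(100+10-110)N=0$, and
\[
P^2=P(10I-5A)=-100N+100I-100A+25A^2=50P.
\]
This is \eqref{ehyp}, so Theorem~\ref{tmain} applies.
\end{proof}

\section{Discussion}

The proof rests on the fact that $22$ is both the degree of the Higman-Sims
graph and the multiplicity of its eigenvalue $-8$. In general the common value
in \eqref{edim} is $q^3+q+1+q^{-1}+q^{-3}$, the quantum dimension of the
$5$-dimensional representation of $U_q(\mathrm{sp}(4))$. This is one of the
numerical coincidences discussed at the end of \cite{Kuperberg:jaeger}. Here
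it takes the place of the analysis of triples.

Information about triples comes out as a consequence. For example, suppose
that three distinct, pairwise non-adjacent vertices of the Higman-Sims graph
have $t$ common neighbors. Expanding Lemma~\ref{ltriangle} gives
\[
3\cdot11+97-5\cdot66+25\cdot18-125\,t=0,
\]
so $t=2$. The lemma itself comes down, for this graph, to the identity
$11^3-22\cdot4^3+77=0$.

Theorem~\ref{tmain} also covers the pentagon, with $Q=e^{\pi i/10}$. It covers
every graph considered in \cite{Kuperberg:jaeger}, without the assumption of
3-point regularity made there. It does not replace the classifications in
\cite{Jaeger:spin,Edge}, which also give necessary conditions and allow graphs
with triangles. If an edge $bc$ lies in a triangle, the two-term identity in
Lemma~\ref{lcount} fails at the third vertex, and it would be interesting to
know whether some other count works in that setting.

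\end{document}
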